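\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\p{\partial}
\newcommand\CC{{\mathbb C}}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\He}{He}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{On polynomial Krichever--Novikov operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Krichever--Novikov commuting differential operators of orders four and six whose coefficients are polynomials. For every spectral cubic, smooth or singular, and every degree we find the number of such operators with a given leading coefficient, counted with multiplicities. For smooth cubics we construct all of them by a recursion that starts from edge-colored trees. We also determine which of these operators are related by automorphisms of the Weyl algebra, and show that in high degree they admit no general formula in radicals.
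\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two commuting ordinary differential operators satisfy a polynomial relation, which defines their spectral curve \cite{BC}. Krichever \cite{Kr} classified commutative rings of such operators by spectral data. When the rank is greater than one, these data say little about the coefficients. In particular, it is hard to recognize the rings that lie in the Weyl algebra $A_1$ of operators with polynomial coefficients. The first such ring with an elliptic spectral curve is due to Dixmier \cite{Di}. He found that
\begin{equation}\label{Dix}
L=(\p^2+x^3-B)^2+2x
\end{equation}
commutes with an operator $M$ of order six, and $M^2=L^3+B$.

All commuting pairs of orders four and six with an elliptic spectral curve
\begin{equation}\label{curve}
\Gamma:\quad w^2=z^3+Az+B
\end{equation}
were found by Krichever and Novikov \cite{KN}. Gr\"unbaum \cite{Gru} obtained elementary formulas that also cover singular cubics. In these formulas a pair depends on a point $P$ of the cubic and on an arbitrary function $f(x)$, and $P=\infty$ gives the self-adjoint operators. Grinevich \cite{Gri} described the pairs with rational coefficients.

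The case of polynomial coefficients remained open. Here $f$ has to be a polynomial, but a generic polynomial produces poles at all of its critical points. Mokhov \cite{Mo} pointed out that the problem of describing commuting operators with polynomial coefficients is unsolved even for the Krichever--Novikov operators; see also \cite{Og}. Mironov \cite[Section 5]{Mi} asked for the solutions of equations such as \eqref{curve} in $A_1$ and for their orbits under $\Aut(A_1)$. The strongest results known to us are existence theorems. Mironov and Zheglov \cite{MZ} proved that every cubic carries self-adjoint polynomial pairs of every degree, and deduced that there are infinitely many orbits. Zheglov, Mironov and Saparbayeva \cite{ZMS} proved the existence of non-self-adjoint pairs of arbitrary degree.

In this paper we solve the problem for the Krichever--Novikov operators. Fix $\Gamma$, $P$, and the leading term $ax^n$ of $f$. We prove that, up to translations of $x$ and counted with multiplicities, there are exactly
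\begin{equation}\label{numbers}
\frac{3\,(2n)!}{(n-1)!\,(n+2)!}\quad\text{for } P=\infty,\qquad\qquad
\frac{4\,(3n)!}{(n-1)!\,(2n+2)!}\quad\text{for } P\neq\infty
\end{equation}
pairs with polynomial coefficients (Theorem \ref{T1}). No genericity assumption is needed.

The numbers \eqref{numbers} count rooted trees on $n$ vertices whose edges are properly colored with three or four colors. The trees appear because $a\to0$ is a classical limit, in which the operators turn into polynomial coverings of the line with prescribed critical values. For smooth $\Gamma$ each of these coverings deforms uniquely. The deformation is given by an explicit recursion, the resulting series converge, and their analytic continuations give all polynomial pairs. Moreover, all multiplicities equal one except for finitely many $a$ (Theorem \ref{T2}).

We also show that two of these pairs lie in one orbit of $\Aut(A_1)$ only if they differ by a substitution $x\mapsto\pm x+b$ (Theorem \ref{T3}). Finally, algebraic functions cannot be avoided in the answer: for $n=5$, $n=7$ and all $n\geq9$ the family of solutions has a non-solvable monodromy group (Theorem \ref{T4}).

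All our results concern monic operators of orders four and six. We do not consider other ranks, or curves of higher genus, for which families of examples are known \cite{Mi2,Mo,Og}.

\subsection{Organization of the paper}
Section \ref{S2} recalls Gr\"unbaum's formulas and treats the lowest degrees. The enumeration is carried out in Section \ref{S3}, and the construction from trees in Section \ref{S4}. Section \ref{S5} deals with automorphisms of the Weyl algebra, and Section \ref{S6} with monodromy. Appendix \ref{A} lists the first values of the counting functions.

\section{Krichever--Novikov operators}\label{S2}

In this section we fix the notation and recall the general form of the commuting operators. More details can be found in \cite{Gru,PW,BZ}.

\subsection{Gr\"unbaum's equation}
Let $A_1=\CC[x][\p]$, where $\p=d/dx$. Unless stated otherwise, the cubic \eqref{curve} may be singular.

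\begin{definition}
A \emph{polynomial pair} with spectral curve $\Gamma$ is a pair of commuting operators
\[
L=\p^4+u_2\p^2+u_1\p+u_0,\qquad M=\p^6+\dots
\]
in $A_1$ such that $M^2=L^3+AL+B$.
\end{definition}

The absence of $\p^3$ in $L$ is the usual normalization. It is achieved by an automorphism $\p\mapsto\p+q(x)$. The operator $M$ is the differential part of $L^{3/2}$, so it is determined by $L$, and its coefficients are differential polynomials in those of $L$. There are unique $U,V,W\in\CC[x]$ with
\begin{equation}\label{L}
L=(\p^2+V)^2+2U\p+U'+W.
\end{equation}

To a point $P$ of the projective cubic we assign the polynomial
\begin{equation}\label{FP}
F_P(u)=
\begin{cases}
2u^3+8Au-16B, & P=\infty,\\[2pt]
-u^4+6cu^2-8du+3c^2+4A, & P=(c,d),\quad d^2=c^3+Ac+B.
\end{cases}
\end{equation}
Consider the equation
\begin{equation}\label{main}
4V{f'}^2+2f'f'''-{f''}^2=F_P(f).
\end{equation}
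We use Gr\"unbaum's theorem in the following form.

\begin{theorem*}[\cite{Gru}; see also {\cite[Theorem 3.2]{BZ}}]
The operator \eqref{L} belongs to a polynomial pair with spectral curve $\Gamma$ if and only if one of the following holds.
\begin{enumerate}
\item $U=0$, $W=c$ is constant, $V$ is arbitrary, and $\Gamma$ is the curve $w^2=(z-c)(z+c/2)^2$.
\item $U=0$ and $W=f$, where $f$ is a nonconstant solution of \eqref{main} with $P=\infty$.
\item $U=f'$ and $W=c-f^2$, where $f$ is a nonconstant solution of \eqref{main} with $P=(c,d)$.
\end{enumerate}
\end{theorem*}

\begin{remark}
In \cite{BZ} the operator of order six is $2M$, so that $g_2=-4A$ and $g_3=-4B$. In the third case we have shifted $f$ by a constant to make Gr\"unbaum's parameter $K_{11}$ vanish. His other parameters are then $K_{10}=4d$, $K_{12}=c$ and $K_{14}=3c^2+4A$.
\end{remark}

In the first case $L$ and $M$ are polynomials in $\p^2+V$, and there is nothing to classify. From now on we exclude this case. In the other two cases $f$ is a polynomial. Both $f$ and $P$ are determined by $L$: in the third case $f=-W'/(2U)$, and then \eqref{main} determines $F_P$. If $f=ax^n+\dots$ with $a\neq0$, we say that the pair has \emph{type} $P$, \emph{degree} $n$ and \emph{leading coefficient} $a$. We call the pair \emph{centered} if $f$ has no term $x^{n-1}$. Each pair is a translate of a unique centered one.

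\begin{lemma}\label{smooth}
If $\Gamma$ is smooth, then the roots of $F_P$ are simple.
\end{lemma}
\begin{proof}
For $P=\infty$ we have $F_P(-2z)=-16(z^3+Az+B)$. For $P=(c,d)$ the line $w=d+u(z-c)$ meets $\Gamma$ at $P$ and at the two points with
\[
z^2+(c-u^2)z+c^2+A-2du+cu^2=0.
\]
The discriminant of this equation is $-F_P(u)$. Hence the curve $y^2=-F_P(u)$ is birational to $\Gamma$. A multiple root would make it rational.
\end{proof}

\subsection{Dixmier operators and other low degrees}\label{S2.2}
For any polynomial $F$ and any constant $\ep$ we have
\begin{equation}\label{der}
\left(F(f)-\ep\,(2f'f'''-{f''}^2)\right)'=f'\left(F'(f)-2\ep f''''\right).
\end{equation}
So the expression in parentheses on the left has a double zero at a critical point of $f$ as soon as it vanishes there. This gives the following criterion.

\begin{lemma}\label{crit}
Let the critical points $x_1,\dots,x_{n-1}$ of a polynomial $f$ be simple. Then ${f'}^2$ divides $F(f)-\ep(2f'f'''-{f''}^2)$ if and only if
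\begin{equation}\label{criteq}
F(f(x_i))+\ep f''(x_i)^2=0,\qquad i=1,\dots,n-1.
\end{equation}
\end{lemma}

Let us apply it with $\ep=1$. For $n=1$ there is one centered pair,
\[
f=ax,\qquad V=\frac{F_P(ax)}{4a^2}.
\]
The operator \eqref{Dix} corresponds to $P=\infty$, $A=0$, $a=2$. For $n=2$ we get
\[
f=ax^2+e,\qquad V=\frac{F_P(ax^2+e)-F_P(e)}{16a^2x^2},\qquad F_P(e)=-4a^2,
\]
and the last equation has three or four roots.

For $n=3$ let us take $P=\infty$ and $A=B=0$, and write $f=a(x^3-3y^2x)+q$. If $y\neq0$, then \eqref{criteq} is equivalent to $3q^2+4a^2y^6=0$ and $4q^3=9a^2y^2$. This gives seven polynomials $f$. If $y=0$, then \eqref{main} at $x=0$ forces $q=0$. We obtain $V=ax^5/18$, which is an operator of Oganesyan \cite{Og}.

\begin{remark}
For multiple critical points the equations \eqref{criteq} are not sufficient. For example, $f=x^5$ satisfies them for $F=2u^3$, but the corresponding $V$ has a pole. Below we use a different system, which is valid in all cases.
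\end{remark}

\section{Operators of arbitrary degree}\label{S3}

In this section we show that equation \eqref{main} defines a weighted homogeneous complete intersection, and we compute its degree.

\subsection{Scaling and constraints}
Choose $s$ with $s^n=a$ and put
\begin{equation}\label{scale}
f(x)=\vp(sx),\qquad V(x)=s^{-2}v(sx),\qquad \ep=s^4.
\end{equation}
Then \eqref{main} for a centered pair becomes
\begin{equation}\label{E}
{\mathcal E}(\vp,v):=4v{\vp'}^2+\ep\left(2\vp'\vp'''-{\vp''}^2\right)-F(\vp)=0,
\end{equation}
where $F=F_P$ and
\begin{equation}\label{phi}
\vp=x^n+a_2x^{n-2}+\dots+a_n.
\end{equation}
We study \eqref{E} for all $\ep\in\CC$ and for any polynomial
\[
F(u)=\kappa u^k+\kappa_1u^{k-1}+\dots+\kappa_k
\]
of degree $k\geq2$, with $\kappa\neq0$ fixed. A \emph{solution} always means a pair of polynomials $(\vp,v)$ with $\vp$ of the form \eqref{phi}. Since $kn>2n-4$, the highest terms of \eqref{E} force
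\begin{equation}\label{v}
v=\frac{\kappa}{4n^2}x^m+b_1x^{m-1}+\dots+b_m,\qquad m=(k-2)n+2.
\end{equation}
Thus there are $(k-1)n+1$ unknowns $a_i$, $b_j$.

Following Mironov and Zheglov \cite{MZ}, we replace the equation by its derivative and its value at $x=0$. By \eqref{der},
\begin{equation}\label{G}
{\mathcal E}'=\vp'\,{\mathcal G},\qquad {\mathcal G}=4v'\vp'+8v\vp''+2\ep\vp''''-F'(\vp).
\end{equation}
The coefficient of $x^{(k-1)n}$ in ${\mathcal G}$ is $\kappa(m+2n-2)/n-k\kappa=0$. Therefore
\[
{\mathcal G}=\sum_{j=1}^{(k-1)n}G_j\,x^{(k-1)n-j}.
\]
Let $E_0$ be the constant term of ${\mathcal E}$. The leading coefficient of $\vp'$ is invertible, so $\vp'$ is not a zero divisor over any commutative $\CC$-algebra. Hence the coefficients of ${\mathcal E}$ generate the same ideal as
\begin{equation}\label{sys}
G_1,\ \dots,\ G_{(k-1)n},\ E_0.
\end{equation}
The number of these constraints equals the number of unknowns. For fixed $F$ and $\ep$, the \emph{multiplicity} of a solution is the dimension of the local algebra of the system \eqref{sys} at this solution.

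\subsection{Enumeration}
Let us grade the polynomial ring $S=\CC[a_i,b_j,\kappa_l,\ep]$ by
\begin{equation}\label{weights}
\wt a_i=i,\qquad \wt b_j=j,\qquad \wt\kappa_l=ln,\qquad \wt\ep=(k-2)n+4.
\end{equation}
All weights are positive. If we also put $\wt x=1$, then ${\mathcal E}$ is homogeneous of weight $kn$. So $G_j$ has weight $j$, and $E_0$ has weight $kn$. The next argument is modeled on the computation of the degree of the Lyashko--Looijenga map, see \cite[Chapter 5]{LZ}.

\begin{proposition}\label{free}
The quotient of $S$ by the ideal \eqref{sys} is a free module over $\CC[\kappa_1,\dots,\kappa_k,\ep]$ of rank
\begin{equation}\label{N}
N_k(n)=\frac{k\,((k-1)n)!}{(n-1)!\,((k-2)n+2)!}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\theta$ be the sequence formed by \eqref{sys} and $\kappa_1,\dots,\kappa_k,\ep$. Its length is the number of variables of $S$. We claim that the origin is the only common zero of $\theta$.

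At a common zero we have $4v{\vp'}^2=\kappa\vp^k$, so every root of $\vp'$ is a root of $\vp$. If $\vp$ has $r$ distinct roots, they account for exactly $n-r$ of the $n-1$ roots of $\vp'$. Hence $r=1$, and \eqref{phi} gives $\vp=x^n$. Then $v=\kappa x^m/(4n^2)$, which proves the claim.

Thus $\theta$ is a homogeneous system of parameters. A polynomial ring is Cohen--Macaulay, so $S$ is a finitely generated graded free module over the polynomial ring $\CC[\theta]$, see \cite[Section 3]{St}. Its rank is the value at $1$ of the ratio of the two Hilbert series. This is the product of the weights of $\theta$ divided by the product of the weights of the variables. The weights of $\kappa_l$ and $\ep$ cancel, and we are left with
\[
\frac{((k-1)n)!\cdot kn}{n!\cdot m!}=N_k(n).
\]
Setting the generators \eqref{sys} of $\CC[\theta]$ to zero preserves both freeness and rank.
\end{proof}

It follows that for every $F$ and $\ep$ the system defines an algebra of dimension $N_k(n)$. Taking $F=F_P$ and using \eqref{scale}, we arrive at the following theorem.

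\begin{theorem}\label{T1}
Let $\Gamma$ be any cubic \eqref{curve}, let $P$ be any of its points, and let $n\geq1$ and $a\in\CC^*$. There are finitely many centered polynomial pairs with spectral curve $\Gamma$, type $P$, degree $n$ and leading coefficient $a$. Counted with multiplicities, their number is $N_3(n)$ for $P=\infty$ and $N_4(n)$ for $P\neq\infty$.
\end{theorem}

\begin{remark}
Since $N_k(n)>0$, this contains the existence theorems of \cite{MZ,ZMS}. It also shows that the point $P$ and the leading coefficient can be prescribed arbitrarily.
\end{remark}

\section{Trees and recursion}\label{S4}

In this section we assume that $F$ has simple roots $e_1,\dots,e_k$, and we construct all solutions of \eqref{E}.

\subsection{Classical limit}
For $\ep=0$ the equation reads
\begin{equation}\label{cl}
4v{\vp'}^2=F(\vp).
\end{equation}

\begin{lemma}\label{Morse}
A polynomial \eqref{phi} gives a solution of \eqref{cl} if and only if its critical points are simple and its critical values belong to $\{e_1,\dots,e_k\}$. Every such solution has multiplicity one.
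\end{lemma}
\begin{proof}
Suppose that $\vp-\vp(x_0)$ has a zero of order $r\geq2$ at $x_0$. Then ${\vp'}^2$ vanishes there to order $2r-2$. The polynomial $F(\vp)$ vanishes to order $r$ if $\vp(x_0)$ is a root of $F$, and does not vanish otherwise. This proves the first statement.

A tangent vector $(\dot\vp,\dot v)$ to the scheme of solutions satisfies $\deg\dot\vp\leq n-2$ and
\[
4\dot v\,{\vp'}^2+8v\vp'\dot\vp'=F'(\vp)\,\dot\vp.
\]
At each of the $n-1$ critical points the left side is zero, while $F'(\vp)\neq0$. Hence $\dot\vp$ has $n-1$ roots, so $\dot\vp=0$. Then $\dot v=0$ as well.
\end{proof}

\begin{definition}
A \emph{$k$-colored tree} is a tree whose edges are labeled by $1,\dots,k$ so that edges with a common vertex have different labels. We denote by ${\mathcal T}_k(n)$ the set of isomorphism classes of $k$-colored trees with $n$ vertices, one of which is marked as the root.
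\end{definition}

The polynomials of Lemma \ref{Morse} are encoded by such trees in the standard way, cf.\ \cite[Chapter 1]{LZ}. Fix a point $e_0$ with $F(e_0)\neq0$. Join it to $e_1,\dots,e_k,\infty$ by arcs that meet only at $e_0$, with the last arc ending along the positive real axis. Number the roots so that the arcs leave $e_0$ in this cyclic order.

Given $\vp$, take the points of $\vp^{-1}(e_0)$ as vertices. Join two vertices by an edge of color $i$ if the lifts of the $i$-th arc that start at them end at the same point. Exactly one lift of the last arc goes to infinity in the direction of the positive real axis. Take its starting point as the root.

\begin{lemma}\label{trees}
This construction is a bijection between the solutions of \eqref{cl} and ${\mathcal T}_k(n)$.
\end{lemma}
\begin{proof}
The monodromy of $\vp$ around $e_i$ is an involution $\sigma_i$, and its transpositions are the edges of color $i$. So edges of the same color are disjoint. The graph is connected because the monodromy group is transitive. It has $n-1$ edges, one for each critical point. Hence it is a $k$-colored tree.

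Conversely, a $k$-colored tree defines involutions $\sigma_1,\dots,\sigma_k$. The transpositions along the edges of a tree, multiplied in any order, give an $n$-cycle. By the Riemann existence theorem the tree defines a connected covering of the sphere, unique up to isomorphism, with a single point over $\infty$. By the Riemann--Hurwitz formula it has genus zero, so it is a polynomial.

There are exactly $n$ affine coordinates on the source in which this polynomial has the form \eqref{phi}. They differ by the $n$-th roots of unity, which permute the asymptotic directions of the $n$ lifts of the last arc simply transitively. Therefore the choice of a coordinate is the same as the choice of a root.
\end{proof}

In particular, $|{\mathcal T}_k(n)|=N_k(n)$.

\subsection{Recursion}\label{S4.2}
Let us fix $F$ and vary $\ep$. By Proposition \ref{free}, the system \eqref{sys} defines a free $\CC[\ep]$-algebra of rank $N_k(n)$. Let $\Delta(\ep)\in\CC[\ep]$ be the determinant of its trace form in some basis. Then $\Delta(\ep)\neq0$ exactly when all solutions at $\ep$ have multiplicity one. By Lemma \ref{Morse},
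\begin{equation}\label{disc}
\Delta(0)\neq0.
\end{equation}
So the solutions form an unramified holomorphic covering of degree $N_k(n)$ over the connected set $\{\Delta\neq0\}$, whose complement is finite. The fiber over $\ep=0$ is ${\mathcal T}_k(n)$. Each tree $T$ therefore defines a solution
\begin{equation}\label{series}
\vp_T(x;\ep)=\sum_{j\geq0}\ep^j\vp_j(x),\qquad v_T(x;\ep)=\sum_{j\geq0}\ep^jv_j(x),
\end{equation}
which converges in the largest disc around $0$ that is free of zeros of $\Delta$. Here $\vp_0$ is the polynomial associated with $T$, and $v_0=F(\vp_0)/(4{\vp_0'}^2)$.

Let us compute the higher terms. For $j\geq1$ let $r_j(x)$ be the coefficient of $\ep^j$ in
\[
{\mathcal E}\Bigl(\sum_{l<j}\ep^l\vp_l,\ \sum_{l<j}\ep^lv_l\Bigr).
\]
The coefficient of $\ep^j$ in \eqref{E} gives
\[
F'(\vp_0)\vp_j=r_j+8v_0\vp_0'\vp_j'+4v_j{\vp_0'}^2.
\]
At the critical points $x_1,\dots,x_{n-1}$ of $\vp_0$ the last two terms vanish. Since $\deg\vp_j\leq n-2$, Lagrange interpolation yields
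\begin{equation}\label{rec}
\begin{split}
\vp_j(x)&=\sum_{i=1}^{n-1}\frac{r_j(x_i)}{F'(\vp_0(x_i))\,\vp_0''(x_i)}\,\frac{\vp_0'(x)}{x-x_i},\\
v_j&=\frac{F'(\vp_0)\vp_j-8v_0\vp_0'\vp_j'-r_j}{4{\vp_0'}^2}.
\end{split}
\end{equation}
The division in the second line is exact, because we already know that the solution exists. For example,
\[
\vp_1(x)=-\sum_{i=1}^{n-1}\frac{\vp_0''(x_i)}{F'(\vp_0(x_i))}\,\frac{\vp_0'(x)}{x-x_i}.
\]

Every point of the covering can be joined by a path to the fiber over $0$. So every solution with $\Delta(\ep)\neq0$ is an analytic continuation of some series \eqref{series}. It remains to consider the zeros of $\Delta$. When $\ep$ is counted as a variable, the system \eqref{sys} has one more variable than equations, so its zero set has no isolated points. Its fibers over the $\ep$-line are finite. Hence each solution at a zero of $\Delta$ is a limit of solutions with $\Delta\neq0$.

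Together with Lemma \ref{smooth}, this proves the classification.

\begin{theorem}\label{T2}
Let $\Gamma$ be smooth, let $P$ be any of its points, and put $F=F_P$ and $k=\deg F_P$. For each $T\in{\mathcal T}_k(n)$ the recursion \eqref{rec} defines series \eqref{series} that converge near $\ep=0$ and are algebraic in $\ep$. The polynomial pairs of type $P$ and degree $n$ are exactly those given by
\[
f(x)=\vp_T(sx+b;s^4),\qquad V(x)=s^{-2}v_T(sx+b;s^4),\qquad s\in\CC^*,\quad b\in\CC,
\]
where $T$ runs over ${\mathcal T}_k(n)$ and all branches of the algebraic function $(\vp_T,v_T)$ are allowed. For all but finitely many $a$ there are exactly $N_k(n)$ distinct centered pairs with leading coefficient $a$. For small $|a|$ they are given by the series themselves, with any fixed choice of $s=a^{1/n}$.
\end{theorem}

\begin{remark}
For singular curves multiple solutions can occur for every $a$. On the cuspidal cubic we found eight self-adjoint pairs of degree three in Section \ref{S2.2}, while $N_3(3)=9$.
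\end{remark}

\section{Automorphisms of the Weyl algebra}\label{S5}

The group $\Aut(A_1)$ acts on the solutions of \eqref{curve} in $A_1$. Mironov and Zheglov \cite{MZ} used repeated commutators with $x$ to show that self-adjoint pairs of different large degrees lie in different orbits. In this section we combine this idea with a weight filtration and determine all equivalences.

We need Rentschler's theorem \cite{Re}: the kernel of a nonzero locally nilpotent derivation of $\CC[x,\xi]$ is $\CC[\eta]$, where $\eta$ is one of a pair of generators of $\CC[x,\xi]$.

\begin{theorem}\label{T3}
Let $(L,M)$ and $(\tilde L,\tilde M)$ be polynomial pairs of positive degrees. If $\sigma\in\Aut(A_1)$ takes the first pair to the second, then
\[
\sigma(x)=\pm x+b,\qquad \sigma(\p)=\pm\p
\]
for some $b\in\CC$. Hence the two pairs lie in one orbit if and only if they have the same spectral curve and type, and $\tilde f(x)=f(\pm x+b)$.
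\end{theorem}
\begin{proof}
Let $n$ be the degree of the second pair, and put $m=\deg\tilde V$. By \eqref{v}, $m$ equals $n+2$ or $2n+2$, so $m\geq3$. Filter $A_1$ by giving $x$ weight $2$ and $\p$ weight $m$. The associated graded algebra is $\CC[x,\xi]$. The commutator lowers the total weight by at least $m+2$ and induces the Poisson bracket with $\{\xi,x\}=1$. The terms $2\tilde U\p+\tilde U'+\tilde W$ of $\tilde L$ have weight at most $4n<4m$. Hence the leading form of $\tilde L$ is $h^2$, where
\[
h=\xi^2+\beta x^m,\qquad\beta\neq0.
\]

Put $X=\sigma(x)$. Let $\omega$ be its weight and $\bar X$ its leading form. Since $\ad x$ is locally nilpotent, so is $\ad X$. Passing to leading forms, we see that the nonzero homogeneous derivation $D=\{\bar X,\cdot\}$ is locally nilpotent too. Let us show that
\begin{equation}\label{D4}
D^4(h^2)\neq0.
\end{equation}

The kernel $\CC[\eta]$ of $D$ is graded, so we may take $\eta$ homogeneous. Being one of a pair of generators, $\eta$ has a nonzero linear part. Up to a factor, this leaves
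\[
\eta=x\qquad\text{or}\qquad\eta=\xi+\gamma x^{m/2},
\]
where $\gamma=0$ for odd $m$. Put $y=\xi$ in the first case and $y=x$ in the second. The form $\bar X$ lies in the kernel, so it is proportional to $\eta^r$ for some $r\geq1$. In the coordinates $(\eta,y)$ the derivation $D$ is then proportional to $\eta^{r-1}\p/\p y$.

In the first case $h$ has degree $2$ in $y$. In the second case
\[
h=\eta^2-2\gamma\eta\,y^{m/2}+(\gamma^2+\beta)y^m.
\]
This has degree $m$ in $y$ unless $\gamma^2=-\beta$. If $\gamma^2=-\beta$, then $m$ is even and the degree is $m/2\geq2$. In all cases $h^2$ has degree at least $4$ in $y$, and \eqref{D4} follows.

By \eqref{D4}, the operator $(\ad X)^4\tilde L$ has leading form $D^4(h^2)$. Its weight is therefore
\[
4m+4(\omega-m-2)=4(\omega-2).
\]
On the other hand, $(\ad X)^4\tilde L=\sigma\bigl((\ad x)^4L\bigr)=24$. Hence $\omega=2$, that is, $X=\alpha x+b$.

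The relation $[\sigma(\p),X]=1$ now gives $\sigma(\p)=\alpha^{-1}\p+q(x)$. So
\[
\sigma(L)=\alpha^{-4}\p^4+4\alpha^{-3}q\,\p^3+\dots,\qquad \sigma(M)=\alpha^{-6}\p^6+\dots.
\]
Thus $q=0$ and $\alpha=\pm1$. Finally, by \eqref{L} and \eqref{main} such an automorphism preserves the type and replaces $f(x)$ by $f(\pm x+b)$.
\end{proof}

In particular, every cubic has uncountably many orbits in each degree and type. We can also count them.

\begin{corollary}\label{orb}
Let $\Gamma$ be smooth and $k=\deg F_P$. For all but finitely many $a$, the number of orbits of $\Aut(A_1)$ that contain a pair of type $P$, degree $n$ and leading coefficient $a$ is
\[
O_k(n)=
\begin{cases}
N_k(n), & n\text{ odd},\\[4pt]
\dfrac12N_k(n)+\dfrac k2\dbinom{(k-1)n/2}{n/2-1}, & n\text{ even}.
\end{cases}
\]
\end{corollary}
\begin{proof}
By Theorem \ref{T3}, two centered pairs can be identified only by $x\mapsto-x$. For odd $n$ this changes the sign of $a$, so no identification occurs.

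For $n=2l$ the substitution is a deck transformation of the covering from Section \ref{S4.2}. It has the same number of fixed points in every fiber, so we may count them at $\ep=0$. A centered polynomial is even exactly when the covering it defines has an automorphism of order two. Automorphisms of the covering are the color-preserving automorphisms of its unrooted tree. Such an automorphism is trivial if it fixes a vertex, so a nontrivial one reverses the central edge.

A symmetric tree is therefore specified by the color of its central edge and by one of its halves. The half is a $(k-1)$-ary tree with $l$ vertices, and there are $\frac1l\binom{(k-1)l}{l-1}$ of these. There are $l$ inequivalent choices of the root. This gives $k\binom{(k-1)l}{l-1}$ fixed points, and the formula follows.
\end{proof}

\section{Monodromy}\label{S6}

In this section we show that the explicit formulas of Section \ref{S2.2} have no analog in high degree.

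By \eqref{FP}, every polynomial $2u^3+\dots$ without the term $u^2$, and every polynomial $-u^4+\dots$ without the term $u^3$, equals $F_P$ for a unique $(\Gamma,P)$. So for $k=3,4$ the triples $(\Gamma,P,a)$ with $\deg F_P=k$ form a space ${\mathcal B}_k\cong\CC^{k-1}\times\CC^*$. By Proposition \ref{free} and \eqref{disc}, the centered pairs of degree $n$ form an unramified covering of a dense Zariski open subset of ${\mathcal B}_k$. We study its monodromy by degenerating to $k=2$.

\subsection{Quadratic case}
Take $\ep=1$ and $F=-n^2(u^2-\mu)$. The constraint $G_1=0$ gives $b_1=0$, so $v=t-x^2/4$ for some $t$. The equation ${\mathcal G}=0$ becomes linear:
\[
\vp''''+(4t-x^2)\vp''-x\vp'+n^2\vp=0.
\]
The operator on the left takes $x^j$ to $(n^2-j^2)x^j$ plus lower terms of the same parity. So for every $t$ it annihilates a unique polynomial $\vp^t$ of the form \eqref{phi}. The remaining constraint $E_0=0$ has the form $\mu=\mu_n(t)$. By \eqref{weights}, $\mu_n$ is a polynomial of degree at most $n$. By Proposition \ref{free} it is not constant.

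\begin{lemma}\label{mu}
For some $C\neq0$ we have $\mu_n(t)=C\prod_{j=0}^{n-1}\left(t-j+\frac{n-1}{2}\right)$.
\end{lemma}
\begin{proof}
Let $j+l=n-1$ with $j,l\geq0$, and let $\He_j$ denote the monic Hermite polynomials for the weight $e^{-x^2/2}$. The functions
\[
\psi_1=\He_j(x)\,e^{-x^2/4},\qquad \psi_2=i^{-l}\He_l(ix)\,e^{x^2/4}
\]
satisfy $\psi_1''=(x^2/4-j-1/2)\psi_1$ and $\psi_2''=(x^2/4+l+1/2)\psi_2$. Put $p=\psi_1\psi_2$ and $\vp=\psi_1\psi_2'-\psi_1'\psi_2$. Then $\vp$ is a monic polynomial of degree $n$ with the parity of $n$, and
\[
\vp'=np,\qquad 2pp''-{p'}^2=(x^2+2l-2j)\,p^2-\vp^2.
\]
Multiplying the last identity by $n^2$, we obtain \eqref{E} with $\mu=0$ and $t=(j-l)/2$. This gives $n$ distinct roots of $\mu_n$.
\end{proof}

\begin{lemma}\label{Sn}
For odd $n$ the monodromy group of $\mu_n$ is $S_n$. For even $n$ it has $S_{n/2}$ as a quotient.
\end{lemma}
\begin{proof}
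We may take $C=1$. Each unit interval between consecutive roots contains exactly one critical point. For $t\geq0$ that is not a root,
\[
\left|\frac{\mu_n(t+1)}{\mu_n(t)}\right|=\left|\frac{2t+n+1}{2t-n+1}\right|>1.
\]
So the critical values at positive critical points have distinct absolute values. For odd $n$ the polynomial is odd, and hence all $n-1$ critical values are distinct. For even $n$ we have $\mu_n(t)=\nu(t^2)$, where $\nu$ has degree $n/2$ and $n/2-1$ distinct critical values. The monodromy group of such a polynomial is transitive and generated by transpositions, so it is the full symmetric group.
\end{proof}

\subsection{Non-solvability}

\begin{theorem}\label{T4}
Let $k\in\{3,4\}$, and let $n=5$, $n=7$ or $n\geq9$. The covering of ${\mathcal B}_k$ by the centered polynomial pairs of degree $n$ has a non-solvable monodromy group. Consequently, these pairs cannot all be expressed by radicals in $a$ and the coefficients of $F_P$.
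\end{theorem}
\begin{proof}
Call a solution of \eqref{E} \emph{regular} if $\vp$ has simple critical points and the system \eqref{criteq} for $\vp$ has nonzero Jacobian with respect to $a_2,\dots,a_n$. By Lemma \ref{crit} and the implicit function theorem, a regular solution persists under any small change of $F$ among polynomials of degree at most four, even if the degree of $F$ increases.

Suppose that $\ep=0$ and $F$ has simple roots. The differential of \eqref{criteq} is then $\dot\vp\mapsto\bigl(F'(\vp(x_i))\dot\vp(x_i)\bigr)_i$, which is invertible. So for $F=-n^2(u^2-1)$ the solutions with small $\ep\neq0$ are regular. Rescaling them to $\ep=1$ by means of \eqref{weights}, we see that $\vp^t$ is regular for some $t$. Regularity is a Zariski open condition, so it holds for all but finitely many $t$.

Choose finitely many loops in the $\mu$-plane, with a common base point, that generate the monodromy group of $\mu_n$. We may assume that along them the $n$ solutions $\vp^t$ are distinct and regular. For a small fixed $\rho\neq0$ these solutions deform, along all the loops, to $n$ distinct regular solutions for
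\[
F=-n^2(u^2-\mu)+\rho u^k,\qquad\ep=1.
\]
The loops permute the deformed solutions in the same way as before.

If $(f,V)$ solves \eqref{main} with $F$ in place of $F_P$, then $(\alpha f+\beta,V)$ solves it for the polynomial $\alpha^2F((u-\beta)/\alpha)$. Choose $\alpha$ so that this polynomial has leading coefficient $2$ for $k=3$ and $-1$ for $k=4$. Choose $\beta$ so that it has no term $u^{k-1}$. Both constants are independent of $\mu$. Our loops thus become loops in ${\mathcal B}_k$ with $a=\alpha$.

A further small deformation moves the loops off the branch locus of the covering. By regularity it does not change the permutations of our $n$ solutions. Hence a subgroup of the monodromy group maps onto the monodromy group of $\mu_n$. By Lemma \ref{Sn}, the latter is not solvable for the stated values of $n$.
\end{proof}

\appendix
\section{Numbers of pairs and orbits}\label{A}

The table lists the numbers of Theorem \ref{T1} and Corollary \ref{orb}. The rows with $k=3$ refer to self-adjoint pairs, and those with $k=4$ to non-self-adjoint pairs.
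\[
\begin{array}{c|rrrrrr}
n&1&2&3&4&5&6\\\hline
N_3(n)&1&3&9&28&90&297\\
O_3(n)&1&3&9&20&90&171\\
N_4(n)&1&4&18&88&455&2448\\
O_4(n)&1&4&18&56&455&1296
\end{array}
\]

\end{document}
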